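\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sz}{\operatorname{Sz}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Szeg\H{o}'s theorem for singular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a uniformly perfect set or a non-polar weakly equilibrium Cantor set. Szeg\H{o}'s theorem is proved for measures on $K$, with the equilibrium measure in the role of the Lebesgue measure. The Parreau--Widom condition is not needed, so the Cantor ternary set and all polynomial Julia sets are covered. For real sets, asymptotic results on the Jacobi parameters and the Christoffel--Darboux kernels are obtained in the resulting Szeg\H{o} class. An example shows that Dirichlet regularity of $K$ is not sufficient.
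\end{abstract}

\maketitle

\section{Introduction}

Szeg\H{o}'s theorem expresses the size of the monic orthogonal polynomials $Q_n$ of a measure $\mu$ through the logarithmic integral of its density. If the support $K$ is a finite union of intervals, this integral converges exactly when the {\it Widom factors} $W_n(\mu)=\|Q_n\|_\mu/\ca(K)^n$ do not tend to zero (see \cite{Wi,CSZ}). Christiansen \cite{Ch} extended the result to Parreau--Widom sets. All such sets have positive length. On real Julia sets of Cantor type, or on the Cantor ternary set, every measure is singular, and even the definition of the Szeg\H{o} class has remained a problem, see \cite{KS,AGS}.

Alpan and Goncharov \cite{AG} computed the orthogonal polynomials for the equilibrium measure $\mu_K$ of the weakly equilibrium Cantor sets $K(\gamma)$. They proposed
\begin{equation}\label{Sz}
I(\mu):=\int\log\frac{d\mu}{d\mu_K}\,d\mu_K>-\infty
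\end{equation}
as the general Szeg\H{o} condition, and they also raised an objection to it: the Cantor--Lebesgue measure violates \eqref{Sz}, while its computed Widom factors stay away from zero. Later Alpan \cite{Al1,Al2} proved that $W_n(\mu)^2\ge e^{I(\mu)}$ on every non-polar set. Recently Alpan and Zinchenko \cite{AZ} showed that, on a regular real set, \eqref{Sz} is compatible with bounded Widom factors only in the Parreau--Widom case. For real sets outside this class we know of no earlier result that recovers $I(\mu)$, or decides its finiteness, from the asymptotics of the norms.

Here we show that \eqref{Sz} is the right condition, provided $W_n(\mu)$ is compared with $W_n(\mu_K)$. Let $K\subset\mathbb R$ be uniformly perfect, or let $K=K(\gamma)$ be non-polar, and let $g$ be its Green function. Our main result is that the Jacobi parameters of every unit measure with essential support $K$ obey the sum rule
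\begin{equation}\label{rule}
\sum_{n=1}^\infty\log\frac{a_n(\mu)}{a_n(\mu_K)}=\frac12\,I(\mu)+\sum_j g(z_j),
\end{equation}
unless the right-hand side has the form $-\infty+\infty$. Here $z_j$ are the mass points outside $K$, and the series on the left is summed by Ces\`aro means. In terms of norms, the result also holds for uniformly perfect outer boundaries in the plane, in particular for all Jordan arcs and curves and all polynomial Julia sets. For the unit circle it is the classical limit theorem for Toeplitz determinants.

Section 2 contains a bound for the Christoffel functions of $\mu_K$, and Section 3 derives \eqref{rule} from it. In Section 4 we show that, up to errors of mean zero, the Jacobi parameters of a measure with \eqref{Sz} depend only on $d\mu/d\mu_K$ and inherit almost periodicity from $\mu_K$. Section 5 gives, for uniformly perfect real sets, a counterpart of the pointwise theorems of M\'at\'e--Nevai--Totik \cite{MNT} and Totik \cite{To}, and of Lubinsky's universality theorem \cite{Lu}, all of which need an interval in the support. In the last section we show that neither the comparison with $\mu_K$ nor a hypothesis on $K$ can be dropped.

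Our reference for potential theory is \cite{Ra}. Orthogonality measures are finite and have infinite compact support, $\|\cdot\|_\mu$ is the norm of $L^2(\mu)$, and $D(z,r)$ is the closed disc. The letters $c,C$ stand for positive constants that may change from line to line.

\section{Christoffel functions}

Throughout, $K\subset\mathbb C$ is a non-polar compact set which is the boundary of the component $\Omega\ni\infty$ of $\overline{\mathbb C}\setminus K$. For real sets the last requirement is automatic. We write $\omega=\mu_K$, we let $\omega_z$ be the harmonic measure of $\Omega$ at $z$, so that $\omega_\infty=\omega$, and
$$g(z)=g_K(z)=\int\log|z-t|\,d\omega(t)-\log\ca(K).$$
If $p_j(\cdot\,;\mu)$ are the orthonormal polynomials of $\mu$ and $s>0$, then
$$k_s(z;\mu):=\sum_{0\le j<s}|p_j(z;\mu)|^2=\max\{|P(z)|^2:\ \deg P<s,\ \|P\|_\mu=1\}$$
is the reciprocal of the Christoffel function. The property of $K$ on which Szeg\H{o}'s theorem will rest is the following bound of M\'at\'e--Nevai type \cite{MN}: for some $M$,
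\begin{equation}\label{N}
k_n(z;\omega)\le Mn,\qquad z\in K,\ n\in\mathbb N.
\end{equation}

We verify it for two classes of sets. First, $K$ is {\it uniformly perfect} if
\begin{equation}\label{UP}
\ca(K\cap D(a,r))\ge c_0r,\qquad a\in K,\ 0<r\le\diam K.
\end{equation}
By \cite{Po}, this is equivalent to the usual definition by separating annuli. Decreasing $c_0$, we can replace $\diam K$ by any fixed number. Such sets are regular, by Wiener's criterion. Non-degenerate continua, the Cantor ternary set and polynomial Julia sets \cite{MR} are examples.

Second, given $0<\gamma_s<1/4$, put $r_0=1$, $r_s=\gamma_sr_{s-1}^2$, $P_1=x-1$, $P_{2^{s+1}}=P_{2^s}(P_{2^s}+r_s)$ and $T_s=1+2P_{2^s}/r_s$. The full preimages $T_s^{-1}([-1,1])$ are real, and their intersection is the set $K(\gamma)$ of \cite{Go}. It need not be uniformly perfect. We always assume that it is non-polar.

\begin{lemma}\label{harm}
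Let $K$ be uniformly perfect and $Y>0$. There is $C$ such that, for all $z\in\Omega$ with $\dist(z,K)\le Y$:
\begin{enumerate}[label=(\alph*)]
\item $\omega_z\le C\,\omega/g(z)$;
\item if $\mu\ge f\omega$ and $\log f\in L^1(\omega)$, then
$$k_n(z;\mu)\le\frac{C}{g(z)}\exp\Big(2ng(z)-\int\log f\,d\omega_z\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $d=\dist(z,K)=|z-a|$ with $a\in K$. The map $\varphi(w)=d/(w-z)$ sends $K\cap D(a,d)$ onto a subset $E$ of $D(0,1)$, and $|\varphi(s)-\varphi(t)|\ge|s-t|/(4d)$ on $K\cap D(a,d)$. Hence $\ca(E)\ge c_0/4$. For $|w-z|=d/2$, the Green function of $\Omega$ with pole $z$ therefore satisfies
$$g_\Omega(w,z)\le g_E(\varphi(w))\le C_0:=\log(12/c_0).$$
Let $X\subset K$ be a Borel set. By Harnack's inequality, $\omega_w(X)\ge\omega_z(X)/3$ on the same circle. The maximum principle gives
$$3C_0\,\omega_w(X)\ge\omega_z(X)\,g_\Omega(w,z),\qquad w\in\Omega\setminus D(z,d/2).$$
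It remains to take $w=\infty$, since $g_\Omega(\infty,z)=g(z)$.

(b) If $\deg P\le n$, then $\log|P(z)|\le ng(z)+\int\log|P|\,d\omega_z$. By Jensen's inequality and (a),
$$|P(z)|^2\exp\Big(\int\log f\,d\omega_z-2ng(z)\Big)\le\int|P|^2f\,d\omega_z\le\frac{C}{g(z)}\|P\|_\mu^2.$$
\end{proof}

\begin{theorem}\label{MN}
The bound \eqref{N} holds for every uniformly perfect $K$. For $K=K(\gamma)$ it holds with $M=4$.
\end{theorem}

\begin{proof}
In the first case, Lemma \ref{harm}(b) with $f=1$ gives $k_n(z;\omega)\le Ce^2n$ on the level set $\{g=1/n\}$. Since $k_n$ is subharmonic, the same is true on $K$.

Let $K=K(\gamma)$ and $N=2^s$. For $|t|\le1$ let $\nu_t$ be the normalized counting measure on the roots of $T_s=t$. By \cite[Section 2]{AG}, $T_s$ is orthogonal in $L^2(\omega)$ to all polynomials of smaller degree, and every non-empty product of distinct $T_i$, $i<s$, has integral zero with respect to both $\omega$ and $\nu_0$. These products and the constants span the polynomials of degree less than $N$. By Newton's identities, the moments of $\nu_t$ of order less than $N$ do not depend on $t$. So they are those of $\omega$.

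A polynomial $S$ of degree less than $2N$ can be written as $S_0+T_sS_1$ with $\deg S_i<N$. Then
$$\int S\,d\omega=\int S_0\,d\omega=\frac12\int S\,d(\nu_t+\nu_{-t}).$$
Given $x\in K$, take $t=T_s(x)$ and $S=|P|^2$ on $\mathbb R$, where $\deg P<N$. We get $|P(x)|^2\le2N\|P\|_\omega^2$. Choosing $n\le N<2n$ yields $k_n(x;\omega)\le4n$.
\end{proof}

We also need a known result on weak convergence.

\begin{theorem}[\cite{BL,BBW}]\label{weak}
Let $\mu$ be a measure on a non-polar compact set $K\subset\mathbb C$ such that $(\max_Kk_n(\cdot\,;\mu))^{1/n}\to1$. Then $n^{-1}k_n(\cdot\,;\mu)\,\mu\to\mu_K$ in the weak-star topology.
\end{theorem}

Put $\pi_n=n^{-1}k_n(\cdot\,;\omega)\,\omega$. Under \eqref{N} we have $\pi_n\le M\omega$, and continuous functions are dense in $L^1(\omega)$. This gives

\begin{corollary}\label{L1}
If \eqref{N} holds, then $\int h\,d\pi_n\to\int h\,d\omega$ for every $h\in L^1(\omega)$.
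\end{corollary}

\section{Widom factors}

In this section $K$ is any set satisfying \eqref{N}. We consider measures
\begin{equation}\label{mu}
\mu=f\omega+\mu_s+\sum_jc_j\delta_{z_j},
\end{equation}
where $\mu_s$ is a measure on $K$ singular with respect to $\omega$, the points $z_j\in\Omega$ are distinct, and $c_j>0$. The sum may be empty, finite or infinite. Thus $I(\mu)=\int\log f\,d\omega\in[-\infty,\infty)$.

Let $D_n(\mu)=\prod_{j<n}\|Q_j(\cdot\,;\mu)\|_\mu^2$ be the Gram determinant of $1,z,\dots,z^{n-1}$. Put
$$\ell_j(\mu)=2\log\frac{W_j(\mu)}{W_j(\omega)},\qquad L_n(\mu)=\frac1n\sum_{j=0}^{n-1}\ell_j(\mu)=\frac1n\log\frac{D_n(\mu)}{D_n(\omega)}.$$
Let $\mathcal P_n$ be the space of polynomials of degree less than $n$ with the norm $\|\cdot\|_\omega$, and let $A_n(\mu)$ be the operator on $\mathcal P_n$ with quadratic form $\|P\|_\mu^2$. Then $nL_n(\mu)=\log\det A_n(\mu)$, and the trace of $A_n(\mu)$ is $\int k_n(\cdot\,;\omega)\,d\mu$.

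\begin{lemma}\label{low}
$\liminf L_n(\mu)\ge I(\mu)$.
\end{lemma}

\begin{proof}
We can suppose that $\log f\in L^1(\omega)$. Let $e_1,\dots,e_n$ be an orthonormal basis of eigenvectors of $A_n(\mu)$. Jensen's inequality for the unit measures $|e_j|^2\omega$ gives
$$L_n(\mu)=\frac1n\sum_j\log\int|e_j|^2d\mu\ge\frac1n\sum_j\int|e_j|^2\log f\,d\omega=\int\log f\,d\pi_n.$$
Now apply Corollary \ref{L1}.
\end{proof}

The opposite estimate uses the variational description of the Szeg\H{o} integral (see \cite[Section 2.2]{Si}). The constant $M$ will multiply only the singular part, on which that integral does not depend.

\begin{lemma}\label{up}
If $\mu=f\omega+\mu_s$ and $\inf f>0$, then $\limsup L_n(\mu)\le I(\mu)$.
\end{lemma}

\begin{proof}
Let $R$ be a polynomial of degree $d$ without zeros on $K$, and $h=|R|^2$. The subspace $R\,\mathcal P_n$ has codimension $d$ in $\mathcal P_{n+d}$. The compression of $A_{n+d}(\mu)$ to it has determinant $D_n(h\mu)/D_n(h\omega)$. By \eqref{N}, $\|A_{n+d}(\mu)\|\le M(n+d)\mu(K)$. So Fischer's determinant inequality gives
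$$(n+d)L_{n+d}(\mu)\le nL_n(h\mu)-nL_n(h\omega)+d\log\big(M(n+d)\mu(K)\big).$$
The geometric mean of the eigenvalues of $A_n(h\mu)$ does not exceed their arithmetic mean. Therefore,
$$e^{L_n(h\mu)}\le\frac1n\int k_n(\cdot\,;\omega)\,h\,d\mu\le\int hf\,d\pi_n+M\int h\,d\mu_s.$$
By Corollary \ref{L1}, and Lemma \ref{low} applied to $h\omega$,
\begin{equation}\label{var}
\limsup L_n(\mu)\le\log\Big(\int hf\,d\omega+M\int h\,d\mu_s\Big)-\int\log h\,d\omega.
\end{equation}

As $K=\partial\Omega$, real parts of polynomials are dense among real continuous functions on $K$, by the Walsh--Lebesgue theorem. Approximating their exponentials by polynomials, we obtain \eqref{var} for all continuous $h>0$. By bounded convergence $(\omega+\mu_s)$-almost everywhere, it extends to all Borel functions $h$ bounded away from $0$ and $\infty$.

Take $h=1/N$ on an $\omega$-null set carrying $\mu_s$, and $h=1/\min(f,N)$ elsewhere. As $N\to\infty$, the expression in parentheses in \eqref{var} tends to $1$, and $-\int\log h\,d\omega\to I(\mu)$.
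\end{proof}

\begin{theorem}\label{main}
Let $K$ be uniformly perfect, or $K=K(\gamma)$, or any other set with \eqref{N}. Let $\mu$ be given by \eqref{mu}. If $I(\mu)>-\infty$ or $\sum_jg(z_j)<\infty$, then
$$\lim_{n\to\infty}L_n(\mu)=I(\mu)+2\sum_jg(z_j).$$
In particular, for every measure $\mu$ on $K$,
$$\lim_{n\to\infty}\Bigg(\prod_{j=0}^{n-1}\frac{W_j(\mu)^2}{W_j(\mu_K)^2}\Bigg)^{1/n}=\exp\int\log\frac{d\mu}{d\mu_K}\,d\mu_K.$$
\end{theorem}

\begin{proof}
For the upper estimate we can suppose that $\sum g(z_j)<\infty$. Let $\mu_\varepsilon=(f+\varepsilon)\omega+\mu_s$. Adding a mass $c\,\delta_z$ to a measure $\sigma$ is a rank one perturbation of the Gram matrix, and it multiplies $D_n(\sigma)$ by $1+c\,k_n(z;\sigma)$. If $\sigma\ge\varepsilon\omega$, then \eqref{N} and the Bernstein--Walsh inequality give $k_n(z;\sigma)\le\varepsilon^{-1}Mn\,e^{2ng(z)}$. We add the masses to $\mu_\varepsilon$ one at a time. Since $D_n$ increases with the measure,
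$$L_n(\mu)\le L_n(\mu_\varepsilon)+2\sum_jg(z_j)+\sum_j\frac1n\log\Big(1+\frac{Mnc_j}{\varepsilon}\Big).$$
The terms of the last sum tend to zero and are dominated by $Mc_j/\varepsilon$, so this sum tends to zero. Now use Lemma \ref{up} and let $\varepsilon\to0$.

For the lower estimate we can suppose that $I(\mu)>-\infty$. Fix finitely many mass points $z_1,\dots,z_d$ and put $R(z)=\prod_{j\le d}(z-z_j)$. In Heine's formula
$$D_n(\mu)=\frac1{n!}\int\prod_{i<j}|t_i-t_j|^2\,d\mu(t_1)\cdots d\mu(t_n)$$
we keep only the part where one variable is at each of these points and the others are integrated against $f\omega$. This gives $D_n(\mu)\ge c\,D_{n-d}(|R|^2f\omega)$ with $c$ independent of $n$. Comparison with the Chebyshev polynomials shows that
$$\limsup\,(D_n(\omega)/D_{n-d}(\omega))^{1/n}\le\ca(K)^{2d}.$$
Hence, by Lemma \ref{low},
$$\liminf L_n(\mu)\ge I(\mu)+2\int\log|R|\,d\omega-2d\log\ca(K)=I(\mu)+2\sum_{j\le d}g(z_j).$$
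Taking the supremum over $d$ completes the proof.
\end{proof}

For a measure on the real line, $Q_{n+1}=(x-b_{n+1})Q_n-a_n^2Q_{n-1}$. If it is a unit measure, then $\|Q_n\|_\mu=a_1\cdots a_n$, and $L_n(\mu)/2$ is the Ces\`aro mean of the series in \eqref{rule}. Thus we have

\begin{corollary}
Let $K\subset\mathbb R$ be as in Theorem \ref{main}, and let $\mu$ be a unit measure on $\mathbb R$ of the form \eqref{mu}. Then \eqref{rule} holds whenever its right-hand side is defined. Any two of the following conditions imply the third:
$$I(\mu)>-\infty;\qquad\sum_jg(z_j)<\infty;\qquad\sup_n\Big|\sum_{j=1}^n\Big(1-\frac jn\Big)\log\frac{a_j(\mu)}{a_j(\mu_K)}\Big|<\infty.$$
\end{corollary}

For $K(\gamma)$, the numbers $a_j(\mu_K)$ are given by the recursion in \cite[Section 4]{AG}.

\begin{example}
The Cantor--Lebesgue measure $\mu$ is singular with respect to the equilibrium measure of the ternary set \cite{MV}. So the geometric means of $W_n(\mu)/W_n(\mu_K)$ tend to zero. This does not conflict with the computations in \cite{KS}, because $W_n(\mu_K)$ is unbounded \cite{AZ}.
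\end{example}

\section{Jacobi parameters}

Let $K\subset\mathbb R$ satisfy \eqref{N}. We define the {\it Szeg\H{o} class} $\Sz(K)$ as the set of measures $\mu=f\omega+\mu_s$ on $K$ with $I(\mu)>-\infty$. For a sequence $(x_n)$ put $\|x_n\|_B=\limsup\frac1n\sum_{j=1}^n|x_j|$.

Fix $x_0=1+\max K$ and let $q_n=Q_{n+1}(x_0)/Q_n(x_0)$. The monic orthogonal polynomials of $(x_0-x)\mu$ are $(Q_{n+1}-q_nQ_n)/(x-x_0)$, and their squared norms are $q_n\|Q_n\|_\mu^2$. Therefore $1\le q_n\le1+\diam K$, and
\begin{equation}\label{ab}
\begin{gathered}
a_n(\mu)^2=a_n(\omega)^2\,e^{\ell_n(\mu)-\ell_{n-1}(\mu)},\qquad q_n=e^{\ell_n((x_0-x)\mu)-\ell_n(\mu)},\\
b_{n+1}(\mu)=x_0-q_n-a_n(\mu)^2/q_{n-1}.
\end{gathered}
\end{equation}

\begin{theorem}\label{lip}
Let $\mu,\tilde\mu\in\Sz(K)$ have densities $f,\tilde f$, and let $\delta=\int|\log(f/\tilde f)|\,d\omega$. Then $\|\ell_n(\mu)-\ell_n(\tilde\mu)\|_B\le\delta$ and
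$$\|a_n(\mu)-a_n(\tilde\mu)\|_B+\|b_n(\mu)-b_n(\tilde\mu)\|_B\le C\delta,$$
where $C$ depends only on $\diam K$.
\end{theorem}

\begin{proof}
The measure $\sigma=\max(f,\tilde f)\,\omega+\mu_s+\tilde\mu_s$ dominates $\mu$ and $\tilde\mu$. Since $\ell_n$ increases with the measure,
$$|\ell_n(\mu)-\ell_n(\tilde\mu)|\le2\ell_n(\sigma)-\ell_n(\mu)-\ell_n(\tilde\mu).$$
By Theorem \ref{main}, the means of the right-hand side tend to $2I(\sigma)-I(\mu)-I(\tilde\mu)=\delta$. The same estimate holds for the pair $(x_0-x)\mu$, $(x_0-x)\tilde\mu$. The second claim now follows from \eqref{ab}, the bounds on $q_n$, and $a_n\le\diam K$, since $|u-v|\le\max(u,v)\,|\log(u/v)|$ for $u,v>0$.
\end{proof}

Let $\mathcal M$ be a subgroup of $\mathbb R/\mathbb Z$, and consider trigonometric polynomials in $n$ with frequencies in $\mathcal M$. Their closure $\mathcal A(\mathcal M)$ in the seminorm $\limsup|x_n|$ consists of asymptotically almost periodic sequences. Their closure $\mathcal B(\mathcal M)$ in $\|\cdot\|_B$ consists of Besicovitch almost periodic sequences.

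\begin{theorem}\label{ap}
If $(a_n(\omega))$ and $(b_n(\omega))$ belong to $\mathcal A(\mathcal M)$, then $(a_n(\mu))$, $(b_n(\mu))$ and $(\ell_n(\mu))$ belong to $\mathcal B(\mathcal M)$ for every $\mu\in\Sz(K)$.
\end{theorem}

\begin{proof}
Let $R$ be a polynomial positive on $K$, and let $J$ be the Jacobi matrix of $\omega$. In the basis $p_j(\cdot\,;\omega)$, the operator $A_{n+1}(R\omega)$ is the upper left corner of the band matrix $R(J)$. By Cramer's rule, $e^{-\ell_n(R\omega)}$ is the last diagonal entry of its inverse.

The spectrum of $A_{n+1}(R\omega)$ lies in $[\min_KR,\max_KR]$. So the inverse can be approximated, uniformly in $n$, by a polynomial in $A_{n+1}(R\omega)$. For large $n$, the last diagonal entry of such a polynomial is a fixed polynomial in finitely many $a_{n+i}(\omega)$, $b_{n+i}(\omega)$. The class $\mathcal A(\mathcal M)$ is a closed algebra, invariant under shifts and continuous functions. Hence it contains $(\ell_n(R\omega))$ and, by \eqref{ab}, the Jacobi parameters of $R\omega$. Since the functions $\log R$ are dense in the real space $L^1(\omega)$, Theorem \ref{lip} gives the result.
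\end{proof}

The hypothesis is known for the real Julia sets studied in \cite{BBM,PVY}. For $K(\gamma)$ it was conjectured in \cite{AGS}. In the range of parameters considered in \cite[Section 4]{AG}, it follows by a contraction argument of the kind used in \cite{BBM}.

\begin{corollary}\label{gam}
Let $\gamma_s\le1/6$ for all $s$, and let $\mathcal M$ be the group of dyadic rationals modulo $1$. Then the conclusion of Theorem \ref{ap} holds for $K(\gamma)$.
\end{corollary}

\begin{proof}
Write $a_n=a_n(\omega)$ and $a_0=0$. By \cite[Section 4]{AG}, $b_n=1/2$ and $a_{2n}^2+a_{2n+1}^2=a_1^2=(1-2\gamma_1)/4$. Let a tilde refer to the sequence $(\gamma_{s+1})_{s\ge1}$. The set $K(\gamma)$ is the preimage of $K(\tilde\gamma)$ under $\varphi(x)=1+x(x-1)/\gamma_1$, and $\varphi$ maps $\omega$ to $\tilde\omega$. By symmetry, $Q_{2n}=\gamma_1^n\,\tilde Q_n\circ\varphi$, so $a_{2n}a_{2n-1}=\gamma_1\tilde a_n$. For $u_n=a_n^2/a_1^2$ and $v_n=u_{2n}$ this means that $u_{2n+1}=1-v_n$ and
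$$v_n(1-v_{n-1})=\kappa\,\tilde u_n,\qquad\kappa=\frac{4\gamma_1^2(1-2\gamma_2)}{(1-2\gamma_1)^2}\le\frac14.$$
Induction on $n$, for all admissible $\gamma$ at once, gives $v_n\le1/8$ for even $n$ and $v_n\le2/7$ for odd $n$.

Let $\delta_s$ be the supremum of $|u_m-u_n|$ over these $\gamma$ and all $m>n\ge0$ with $m\equiv n\pmod{2^s}$. For such $m,n$,
$$(v_m-v_n)(1-v_{m-1})=\kappa(\tilde u_m-\tilde u_n)+v_n(v_{m-1}-v_{n-1}),$$
where the last term is absent if $n=0$. Hence $\frac57\delta_{s+1}\le\frac14\delta_s+\frac27\delta_{s+1}$, and $\delta_s\le(7/12)^s$. Thus $(a_n)$ is a uniform limit of $2^s$-periodic sequences.
\end{proof}

\begin{remark}
Ces\`aro summation is necessary in \eqref{rule}. For the sets of Corollary \ref{gam}, $(a_n(\omega))$ diverges while $b_n(\omega)$ is constant. By \eqref{ab}, the sequence $\ell_n((x_0-x)\omega)$ diverges as well.
\end{remark}

\section{Christoffel--Darboux kernels}

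In this section $K\subset\mathbb R$ is uniformly perfect, and $B(x,r)=[x-r,x+r]$. We study
$$\mathcal K_n(z,w;\mu)=\sum_{j<n}p_j(z;\mu)\,p_j(w;\mu)$$
near a typical point of $K$. Scaling limits of these kernels for the Cantor measure and for balanced measures of Julia sets were recently studied in \cite{EKLY}. Our aim is different: we compare an arbitrary measure of the Szeg\H{o} class with $\omega$.

For $x\in K$, the function
\begin{equation}\label{gy}
g(x+iy)=\frac12\int\log\Big(1+\frac{y^2}{(t-x)^2}\Big)d\omega(t),\qquad y>0,
\end{equation}
increases from $0$ to $\infty$. We define the local scale $\rho_n(x)$ by $g(x+i\rho_n(x))=1/n$. Note that $\rho_n(x)\le e\ca(K)$. The estimates in the first lemma are of a standard type.

\begin{lemma}\label{geom}
Given $Y>0$, there are $c,C,\alpha>0$ such that, for $x\in K$ and $0<y\le y'\le Y$:
\begin{enumerate}[label=(\alph*)]
\item $c\,(y'/y)^\alpha\le g(x+iy')/g(x+iy)\le y'/y$;
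\item $c\,g(x+iy)\le\omega(B(x,y))\le C\,g(x+iy)$;
\item for Borel $h\ge0$ we have $\int h\,d\omega_{x+iy}\le Ch^*(x)$, where
$$h^*(x)=\sup_{r>0}\frac1{\omega(B(x,r))}\int_{B(x,r)}h\,d\omega.$$
\end{enumerate}
The upper estimates in (a) and (b) hold without the restriction by $Y$.
\end{lemma}

\begin{proof}
We can suppose that $Y\ge\diam K$. Let $R\le Y$, and let $u\ge0$ be harmonic in $\mathbb C\setminus K$, symmetric about $\mathbb R$, and vanish continuously on $K\cap(x-2R,x+2R)$. We claim that
\begin{equation}\label{holder}
u(x+iy)\le C(y/R)^\alpha\,u(x+iR),\qquad 0<y\le R.
\end{equation}
For $r\le R$ put $E=K\cap B(x,r/8)$ and $A=\log(r/(4\ca(E)))$. By \eqref{UP}, $A\le\log(2/c_0)$. We have $g_E\le A$ on $D(x,r/8)$ and $g_E\ge A+1$ on $\partial D(x,r)$. By the maximum principle,
$$\max_{D(x,r/8)}u\le\frac{A}{A+1}\max_{D(x,r)}u.$$
Iteration gives $u(x+iy)\le C(y/R)^\alpha\max_{D(x,R)}u$. As $u$ is subharmonic for $|z-x|<2R$, this maximum is at most $C$ times the mean of $u$ over $D(x,2R)$. For $0<s<2R$, the Poisson and Harnack inequalities in a half-plane yield
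$$\int_{x-2R}^{x+2R}u(t+is)\,dt\le CR\,u(x+i(s+R))\le CR\,u(x+iR).$$
So the mean is at most $Cu(x+iR)$, and \eqref{holder} follows.

(a) The lower estimate is \eqref{holder} for $u=g$. The upper one is Harnack's inequality in the half-plane.

(b) The upper estimate follows from \eqref{gy}. Applying \eqref{holder} to $u(z)=\omega_z(K\setminus B(x,y))$, we find a constant $\theta\in(0,1)$ such that $\omega_{x+i\theta y}(B(x,y))\ge1/2$. By Lemma \ref{harm}(a), $\omega(B(x,y))\ge c\,g(x+i\theta y)\ge c\,\theta\,g(x+iy)$.

(c) It is enough to consider bounded $h$. Let $h_0$ be its part on $B(x,2y)$ and, for $j\ge1$, let $h_j$ be its part on $B(x,2^{j+1}y)\setminus B(x,2^jy)$. Put $u_j(z)=\int h_j\,d\omega_z$. By Lemma \ref{harm}(a) and the upper estimates above, $u_0(x+iy)\le Ch^*(x)$ and $u_j(x+i2^{j-1}y)\le Ch^*(x)$. By \eqref{holder}, $u_j(x+iy)\le C2^{-j\alpha}h^*(x)$, and we sum over $j$.
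\end{proof}

Let $\mu=f\omega+\mu_s\in\Sz(K)$. We call $x\in K$ a {\it Lebesgue point} of $\mu$ if $0<f(x)<\infty$, $|\log f|^*(x)<\infty$, and
$$|\mu-f(x)\omega|(B(x,r))=o\big(\omega(B(x,r))\big),\qquad r\to0.$$
By the differentiation theorem for measures, $\omega$-almost every point has these properties. We fix such a point and write $\rho=\rho_n(x)$. Constants may now depend on $\mu$ and $x$. By Lemma \ref{geom},
\begin{equation}\label{mass}
n\,\mu(B(x,\lambda\rho))\le C\lambda,\qquad\lambda\ge1.
\end{equation}
Let $\Gamma=\{\zeta:|\zeta|\ge1,\ |\Im\zeta|\ge|\Re\zeta|\}$. Lemma \ref{geom}(a) and Harnack's inequality give
\begin{equation}\label{grow}
c\,|\zeta|^\alpha\le n\,g(x+\rho\zeta)\le C|\zeta|,\qquad\zeta\in\Gamma,\ \rho|\zeta|\le1.
\end{equation}

\begin{lemma}\label{type}
Let $n$ be large and let $m$ be an integer with $n/2\le m\le3n$. Then $k_m(x;\mu)\ge cn$ and
$$\Big|\log\frac{k_m(x+\rho\zeta;\mu)}n-2m\,g(x+\rho\zeta)\Big|\le C\log(2|\zeta|),\qquad\zeta\in\Gamma,\ \rho|\zeta|\le1.$$
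\end{lemma}

\begin{proof}
By Lemma \ref{geom}(c) and Harnack's inequality, $\int|\log f|\,d\omega_{x+\rho\zeta}\le C$. So the upper estimate for $k_m$ follows from Lemma \ref{harm}(b) and \eqref{grow}.

For the lower estimates we discretize $\omega$ and then remove several zeros near $x$. Choose nodes $t_1,\dots,t_m\in K$ with $m\,\omega((-\infty,t_j])=j-1/2$, and put $S_0(z)=\prod_j(z-t_j)$. The function $\delta(s)=\#\{j:t_j\le s\}-m\,\omega((-\infty,s])$ has compact support, and $|\delta|\le1/2$. Integration by parts gives
$$\psi(z):=\log|S_0(z)|-mg(z)=m\log\ca(K)+\Re\int\frac{\delta(s)}{z-s}\,ds.$$
Hence $|\nabla\psi(z)|\le\pi/(2|\Im z|)$. That is, $\psi$ is Lipschitz in the hyperbolic metric of the upper half-plane, with an absolute constant.

For $t\in K$ put $\hat t=t+i\rho_n(t)$ and $\lambda=\lambda(t)=1+|t-x|/\rho$. By Harnack's inequality, $g(t+i\lambda\rho)$ is comparable to $g(x+i\lambda\rho)$, which lies between $1/n$ and $\lambda/n$. So Lemma \ref{geom}(a) at the point $t$ gives
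\begin{equation}\label{scale}
c\,\lambda^{-1/\alpha}\le\frac{\rho_n(t)}{\lambda\rho}\le C.
\end{equation}
The broken line with vertices $\hat x$, $x+i\lambda\rho$, $t+i\lambda\rho$, $\hat t$ thus has hyperbolic length at most $C\log(2\lambda)$. Since $g(\hat t\,)=g(\hat x)$, there is an integer $d\ge1$, depending only on $K$, such that
$$|S_0(\hat t\,)/S_0(\hat x)|\le(2\lambda)^{d-1}.$$

The number of nodes in an interval $B$ differs from $m\,\omega(B)$ by at most $1$. By Lemma \ref{geom}(a),(b), we can fix $\Lambda\ge1$ such that, for large $n$, the interval $B(x,\Lambda\rho)$ contains at least $d$ and at most $C$ nodes. Put
$$S(z)=\frac{S_0(z)}{|S_0(\hat x)|}\prod_{t_j\in B(x,\Lambda\rho)}\frac{\rho}{z-t_j}.$$
This is a polynomial of degree less than $m$ with real zeros. For the removed nodes we have $|\hat t-t_j|\ge c\lambda\rho$. This is clear if $|t-x|\ge2\Lambda\rho$, and otherwise it follows from \eqref{scale}. Therefore $|S(t)|\le|S(\hat t\,)|\le C/\lambda(t)$ on $K$, and \eqref{mass} gives $\|S\|_\mu^2\le C/n$.

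On the other hand, the Lipschitz property of $\psi$ and symmetry yield
$$\log|S(x+\rho\zeta)|\ge m\,g(x+\rho\zeta)-C\log(2|\zeta|),\qquad\zeta\in\Gamma.$$
Finally, $|S(\hat x)|\ge c$ and
$$\log\frac{|S(\hat x)|}{|S(x)|}\le\sum_{|t_j-x|>\Lambda\rho}\frac{\rho^2}{(t_j-x)^2}\le C,$$
because $B(x,s\rho)$ contains at most $Cs$ nodes for $s\ge1$. Both lower estimates now follow from $k_m\ge|S|^2/\|S\|_\mu^2$.
\end{proof}

The zeros of $p_j$ are real, so $k_m(z;\mu)$ increases with $|\Im z|$. Replacing $\zeta$ by $\Re\zeta+i(1+|\zeta|)\in\Gamma$, we obtain from Lemma \ref{type} and \eqref{grow} that
\begin{equation}\label{normal}
k_{3n}(x+\rho\zeta;\mu)\le n\,e^{C(1+|\zeta|)},\qquad\zeta\in\mathbb C,\ \rho(1+|\zeta|)\le1.
\end{equation}

The next proof adapts the argument behind de Branges's ordering theorem \cite{dB}. De Branges's theory was applied to local limits of kernels in \cite{ELS}.

\begin{lemma}\label{comp}
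Let $x$ be a Lebesgue point of $\mu_1,\mu_2\in\Sz(K)$ at which both densities equal $1$. If $1/2\le\beta_1<\beta_2\le2$, then, uniformly for $|\xi|\le1$,
$$k_{\beta_1n}(x+\rho\xi;\mu_1)\le k_{\beta_2n}(x+\rho\xi;\mu_2)+o(n).$$
\end{lemma}

\begin{proof}
Put $\kappa_{i,n}(\zeta)=k_{\beta_in}(x+\rho\zeta;\mu_i)/n$. If the claim fails, then along a subsequence there are points $\xi_n\to\xi$ in $D(0,1)$ with $\kappa_{i,n}(\xi_n)\to\kappa_i$ and $\kappa_1>\kappa_2$.

Consider the measures $\sigma_{i,n}(X)=n\,\mu_i(x+\rho X)$. By \eqref{mass}, $\sigma_{i,n}([-\lambda,\lambda])\le C\lambda$ for $\lambda\ge1$. Since $x$ is a Lebesgue point, $\sigma_{1,n}-\sigma_{2,n}\to0$ in variation on bounded sets. So we can suppose that both sequences converge vaguely to the same measure $\sigma$.

Let $F_n$ be a polynomial of degree less than $\beta_1n$ with $\int|F_n|^2d\sigma_{1,n}=1$ and $|F_n(\xi_n)|^2=\kappa_{1,n}(\xi_n)$. Let
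$$G_n(\zeta)=\frac1n\sum_{j<\beta_2n}p_j(x+\rho\xi_n;\mu_2)\,p_j(x+\rho\zeta;\mu_2),$$
so that $\int|G_n|^2d\sigma_{2,n}=\kappa_{2,n}(\xi_n)$. By \eqref{normal}, we can suppose that $F_n\to F$ and $G_n\to G$ locally uniformly, where $F$ and $G$ are entire functions of exponential type. Then
$$|F(\xi)|^2=\kappa_1,\qquad\int|F|^2d\sigma\le1,\qquad\int|G|^2d\sigma\le\kappa_2.$$
Put $\tau=G\sigma-\delta_\xi$. It suffices to show that $\int F\,d\tau=0$, since the Cauchy--Schwarz inequality then gives $\kappa_1\le\kappa_2$.

The measure $\tau_n=G_n\sigma_{2,n}-\delta_{\xi_n}$ annihilates all polynomials of degree less than $\beta_2n$. So, for each such polynomial $S$ and $|\Im\zeta|\ge2$,
$$S(\zeta)\Psi_n(\zeta)=\int\frac{S(t)\,d\tau_n(t)}{t-\zeta},\qquad\text{where}\quad\Psi_n(\zeta)=\int\frac{d\tau_n(t)}{t-\zeta}.$$
If $\int|S|^2d\sigma_{2,n}=1$, the first integral has modulus at most $2\kappa_{2,n}(\xi_n)^{1/2}\le C$. Maximizing $|S(\zeta)|$, we get
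$$|F_n(\zeta)\Psi_n(\zeta)|^2\le C\,\kappa_{1,n}(\zeta)/\kappa_{2,n}(\zeta).$$
By the Cauchy--Schwarz inequality, $\int_{|t|>\lambda}|t|^{-1}d|\tau_n|\le C\lambda^{-1/2}$ for $\lambda\ge1$. Hence $\Psi_n(\zeta)\to\Psi(\zeta)=\int(t-\zeta)^{-1}d\tau(t)$. Since $\beta_1<\beta_2$, Lemma \ref{type} and \eqref{grow} give
\begin{equation}\label{decay}
|F(\zeta)\Psi(\zeta)|\le(2|\zeta|)^C\exp(-c\,|\zeta|^\alpha),\qquad\zeta\in\Gamma,\ |\Im\zeta|\ge2.
\end{equation}

Both $|F(t)|$ and $(1+|t|)^{-1}$ are integrable with respect to $|\tau|$. Therefore
$$H(\zeta)=\int\frac{F(t)-F(\zeta)}{t-\zeta}\,d\tau(t)$$
is an entire function of exponential type, as one sees by splitting the integral at $|t-\zeta|=1$. For $|\Im\zeta|\ge2$ it equals $\int F(t)(t-\zeta)^{-1}d\tau(t)-F(\zeta)\Psi(\zeta)$. By \eqref{decay} and dominated convergence,
$$\zeta H(\zeta)\to-\int F\,d\tau$$
as $\zeta\to\infty$ along the four rays $|\Im\zeta|=|\Re\zeta|$. In particular, $H\to0$ on these rays. The Phragm\'en--Lindel\"of theorem in the four right angles between them shows that $H$ is bounded. Thus $H\equiv0$ and $\int F\,d\tau=0$.
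\end{proof}

\begin{theorem}\label{local}
Let $K\subset\mathbb R$ be uniformly perfect and $\mu=f\mu_K+\mu_s\in\Sz(K)$. At every Lebesgue point $x$ of $\mu$, and so $\mu_K$-almost everywhere, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item The sequence $k_n(x;\mu)/n$ is bounded away from $0$ and $\infty$, and for $0<\varepsilon<1/2$,
$$\limsup_{n\to\infty}\frac{f(x)\,k_n(x;\mu)}{k_{(1+\varepsilon)n}(x;\mu_K)}\le1\le\liminf_{n\to\infty}\frac{f(x)\,k_n(x;\mu)}{k_{(1-\varepsilon)n}(x;\mu_K)}.$$
\item There is a set of degrees $n$ of density one along which, with $\rho=\rho_n(x)$,
$$\frac{f(x)\,\mathcal K_n(x+\rho\xi,x+\rho\zeta;\mu)-\mathcal K_n(x+\rho\xi,x+\rho\zeta;\mu_K)}{k_n(x;\mu_K)}\to0$$
locally uniformly for $(\xi,\zeta)\in\mathbb C^2$. In particular, $k_n(x;\mu_K)/k_n(x;\mu)\to f(x)$ along this set.
\end{enumerate}
\end{theorem}

\begin{proof}
Dividing $\mu$ by $f(x)$, we can suppose that $f(x)=1$. Every point of $K$ is a Lebesgue point of $\omega$. Two applications of Lemma \ref{comp} give, uniformly on $D(x,\rho)$,
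\begin{equation}\label{sand}
k_{(1-\varepsilon)n}(\cdot\,;\omega)-o(n)\le k_n(\cdot\,;\mu)\le k_{(1+\varepsilon)n}(\cdot\,;\omega)+o(n).
\end{equation}
Together with Lemma \ref{type} and \eqref{normal}, this proves (a).

Let $E_n$ and $\Delta_n$ be the area means over $D(x,\rho_n(x))$ of the functions
$$\frac1n\,|k_n(\cdot\,;\mu)-k_n(\cdot\,;\omega)|\qquad\text{and}\qquad\frac1n\sum_{(1-\varepsilon)n\le j<(1+\varepsilon)n}|p_j(\cdot\,;\omega)|^2.$$
By \eqref{sand}, $E_n\le\Delta_n+o(1)$. Let $m\le n<2m$. Then $c\rho_m(x)\le\rho_n(x)\le\rho_m(x)$, by Lemma \ref{geom}(a). Only indices $j<3m$ occur in the second function, each of them for at most $C\varepsilon m+1$ values of $n$. By \eqref{normal} for $\omega$,
$$\sum_{m\le n<2m}\Delta_n\le C(\varepsilon m+1)$$
with $C$ independent of $\varepsilon$. As $\varepsilon$ is arbitrary, $\|E_n\|_B=0$. Hence $E_n\to0$ along a set of density one.

By \eqref{normal} and Lemma \ref{type}, the functions in (b) form a normal family on $\mathbb C^2$. Every limit along this set vanishes for $\zeta=\bar\xi$, $|\xi|\le1$. Being holomorphic, it vanishes identically.
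\end{proof}

\begin{remark}
If $k_n(x;\mu_K)/n$ converges, as it does inside an interval, then (a) gives $k_n(x;\mu_K)/k_n(x;\mu)\to f(x)$ along all degrees. We do not know whether the exceptional degrees in (b) can be removed in general.
\end{remark}

\section{On the Widom condition}

It remains to see whether the Szeg\H{o} class could be described by the plain Widom condition $\limsup W_n(\mu)>0$, and whether Theorem \ref{main} could hold for all regular sets. Both answers are negative.

\begin{lemma}\label{baire}
Let $\tau\ge0$ be a measure on $K$ singular with respect to $\omega$, and let $\Phi_n$ be either $W_n$ or $\exp L_n$. If $\sup_n\Phi_n(\omega+\tau)=\infty$, then there is $\mu=f\omega+\tau$ with $I(\mu)=-\infty$ and $\sup_n\Phi_n(\mu)=\infty$.
\end{lemma}

\begin{proof}
Consider the complete metric space of functions $0\le f\le1$ with the metric of $L^1(\omega)$. On the dense open set where $f\ne0$, each $\Phi_n(f\omega+\tau)$ is continuous. So the condition $\sup_n\Phi_n(f\omega+\tau)=\infty$ defines a $G_\delta$ subset of it. This subset is dense, since $f\ge\varepsilon$ implies $\Phi_n(f\omega+\tau)\ge\varepsilon\,\Phi_n(\omega+\tau)$.

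By Fatou's lemma, $\int\log f\,d\omega$ is upper semicontinuous. So it equals $-\infty$ on a $G_\delta$ set, which is dense because $\omega$ has no atoms. By Baire's theorem the two sets intersect.
\end{proof}

By \cite[Corollary 3.7]{AZ}, $W_n(\omega)$ is unbounded on every regular real set that is not Parreau--Widom. Taking $\tau=0$, we see that on each such set the plain Widom condition fails to imply \eqref{Sz}. Other examples of this failure are given in \cite[Section 4]{AZ}.

\begin{theorem}
There is a compact set $K\subset\mathbb R$, regular for the Dirichlet problem, and a measure $\mu$ on $K$ such that $I(\mu)=-\infty$ and $\limsup L_n(\mu)=+\infty$.
\end{theorem}

\begin{proof}
We construct finite unions of intervals $[0,1]=E_1\subset E_2\subset\cdots\subset[0,2]$, each having $[0,1]$ as a component. Given $E_k$, choose a finite set $Y_k\subset(1,1+1/k)\setminus E_k$ with $\sum_{y\in Y_k}g_{E_k}(y)>k$. Let $\tau_k$ be a measure of mass $2^{-k}$ with support $Y_k$. By Theorem \ref{main} for $E_k$, there is $n_k$ such that
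\begin{equation}\label{hump}
D_{n_k}(\mu_E+\tau_k)>e^{kn_k}D_{n_k}(\mu_E)
\end{equation}
for $E=E_k$.

If $E_k\subset E\subset[0,2]$ and $E$ is compact, then the energy of $\mu_E-\mu_{E_k}$ equals $\log(\ca(E)/\ca(E_k))$. Since \eqref{hump} involves only finitely many moments, there is $\delta_k>0$ such that it holds for all these $E$ with $\ca(E)\le\ca(E_k)+\delta_k$. We obtain $E_{k+1}$ by adding to $E_k$ closed intervals in $(1,1+1/k)$ around the points of $Y_k$. As $Y_k$ is polar, they can be taken so short that
$$\ca(E_{k+1})<\ca(E_j)+\delta_j,\qquad j\le k.$$

The set $K=\bigcup_kE_k$ is compact. It is regular, because each of its points lies in a non-degenerate interval contained in $K$. Since $\ca(K)=\lim\ca(E_k)$, inequality \eqref{hump} holds for $E=K$ and all $k$. The discrete measure $\tau=\sum_k\tau_k$ lies on $K$, and $L_{n_k}(\omega+\tau)>k$. Now apply Lemma \ref{baire}.
\end{proof}

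\end{document}
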